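# A short proof of the limit theorem for inverse-probability-weighted quantiles without strict overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avella Medina, Davis and Samorodnitsky showed that truncated inverse-probability-weighted (IPW) sample quantiles have an infinitely divisible limit when the distribution of the propensity score is regularly varying at zero. We derive their theorem from one exact identity for a characteristic function and dominated convergence. The identity covers the stable, truncated and Gaussian regimes. The proof also removes some of the hypotheses.

## 1. Previous results and what is new

Firpo [4] proved asymptotic normality of IPW quantiles when the propensity score is bounded away from 0 and 1. Without that assumption, Ma and Wang [10] and Heiler and Kazak [6] obtained non-Gaussian limits for IPW means. The corresponding result for quantiles is the main theorem of Avella Medina, Davis and Samorodnitsky [1, Theorem 3.1].

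The only proof of that theorem I know is the one in [1]. Following the method of [3], it splits a localized convex objective into a linear term and a remainder, and then has three parts.

1. The remainder is shown to converge, using the Marcinkiewicz–Zygmund inequality and separate moment estimates in three regimes.
2. The linear term is handled by the general convergence criterion for triangular arrays [8, Theorem 15.28]. Vague convergence, truncated means and truncated covariances are each verified, using Karamata's theorem. The Gaussian regime has its own argument.
3. Convergence is lifted to $C(\mathbb R)$, and an argmin theorem is applied.

**What is new** is a proof that needs none of these three parts. We start from the classical fact that a quantile lies below a point exactly when a score sum at that point is nonpositive (see Huber [7] and Ghosh [5]). Two choices then remove the remaining work.

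- We compute the characteristic function of the score at the moving point itself, so there is no remainder to estimate.
- Inside the characteristic function we average over the treatment indicator and subtract the *unweighted* score, whose mean is known exactly. What is left is a bounded continuous kernel that decays like $1/x$. Its integral gives the Lévy measure and the truncation bias together.

To integrate the kernel we use the quantile transform, a familiar device in stable limit theory [9]. Beyond elementary facts about distribution functions, the convergence proof uses only dominated convergence and Lévy's continuity theorem. The two facts we need about regular variation are proved in Lemma 2.

Section 3 contains the whole proof. Section 4 checks that our hypotheses are weaker than those of [1]. Section 5 obtains the other two limit theorems of [1] from the same identity.

## 2. The theorem

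Let $(e_\ell,D_\ell,Y_\ell)$, $\ell\ge1$, be independent copies of $(e,D,Y)$. Here $e\in(0,1)$ is the propensity score, $D\in\{0,1\}$ is the treatment indicator, and $Y$ is the potential outcome under treatment. We assume unconfoundedness in the form
$$P(D=1\mid e,Y)=e.$$
Let $F$ and $H$ be the distribution functions of $Y$ and $e$, and let $G_z$ be a regular conditional law of $Y$ given $e=z$.

Given thresholds $0\le b_n\to0$, let $\hat q_n(\tau)$ be the leftmost minimizer of
$$t\mapsto\sum_{\ell=1}^n\frac{D_\ell}{e_\ell\vee b_n}\,\rho_\tau(Y_\ell-t),\qquad \rho_\tau(y)=y\,(\tau-\mathbf 1\{y\le0\}).\tag{1}$$
On the event $D_1=\dots=D_n=0$, whose probability tends to zero, set $\hat q_n(\tau)=0$.

Fix levels $0<\tau_1<\dots<\tau_k<1$ with quantiles $q_j$ such that
$$F(q_j)=\tau_j,\qquad F'(q_j)=g_j\in(0,\infty).$$
Put $\psi(y)=(\tau_j-\mathbf 1\{y\le q_j\})_{j\le k}$. The regular variation assumption with index $\gamma>1$, and its norming sequence, are
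$$\lim_{t\downarrow0}\frac{H(tx)}{H(t)}=x^{\gamma-1}\quad(x>0),\qquad h_n=\inf\Big\{w>0:\frac{H(1/w)}{w}\le\frac1n\Big\}.\tag{2}$$

**Theorem 1.** *Assume one of the following.*

**(a)** *Condition (2) holds with $1<\gamma<2$, and $h_nb_n\to\theta\in[0,\infty)$. As $z\downarrow0$, $G_z$ converges weakly to a law $G_0$ with no atom at any $q_j$.*

**(b)** *$E[1/e]<\infty$ and $\sqrt n\,H(b_n)\to0$. In this case put $h_n=\sqrt n$.*

*Then*
$$\Big(\frac n{h_n}\big(\hat q_n(\tau_j)-q_j\big)\Big)_{j\le k}\Rightarrow(Z_j/g_j)_{j\le k},\qquad E\exp(ia\cdot Z)=\exp\Psi(a).$$
*In case (a),*
$$\Psi(a)=ia\cdot m+\int\big(\exp(ia\cdot w)-1-ia\cdot w\big)\,\nu(dw),\tag{3}$$
*where $m=-\gamma^{-1}\theta^{\gamma-1}\int\psi\,dG_0$, and $\nu$ is the image of the measure $(\gamma-1)x^{\gamma-1}dx\,G_0(dy)$ on $(0,\infty)\times\mathbb R$ under the map $(x,y)\mapsto\psi(y)/(x\vee\theta)$. In case (b),*
$$\Psi(a)=-\tfrac12E\big[(a\cdot\psi(Y))^2/e\big].$$

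In case (a), $\int_0^\infty(x^{-1}\wedge x^{-2})\,x^{\gamma-1}dx$ is finite, so $\nu$ integrates $|w|\wedge|w|^2$. Thus (3) is the Lévy–Khintchine exponent of an infinitely divisible law with mean $m$ and no Gaussian part.

## 3. Proof

Write $r_n=n/h_n$ and $\theta_n=h_nb_n$. Constants $C$ may change from line to line and do not depend on $n$.

We first record two standard facts. The second is a form of Potter's bound [2, Theorem 1.5.6].

**Lemma 2.** *Assume (2) with any $\gamma>1$, and let $\beta>\gamma-1$. Then $h_n\to\infty$, $r_n\to\infty$, and*
$$r_nH(x/h_n)\to x^{\gamma-1}\quad(x>0),\qquad r_nH(x/h_n)\le Cx^\beta\quad(x\ge1).\tag{4}$$

*Proof.* The function $\phi(w)=H(1/w)/w$ is positive and decreases to zero. Hence $h_n\to\infty$, and $\phi(ch_n)\le1/n\le\phi(h_n/c)$ for every $c>1$. Divide by $\phi(h_n)$, let $n\to\infty$ using (2), and let $c\downarrow1$. This gives $r_nH(1/h_n)=n\phi(h_n)\to1$. Therefore $r_n\to\infty$, and the limit in (4) follows from (2).

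Choose $t_0>0$ such that $H(2t)\le2^\beta H(t)$ for $t\le t_0$. The function $\tilde H(t)=H(t\wedge t_0)$ satisfies this inequality for all $t>0$, and $\tilde H\le H\le\tilde H/H(t_0)$. Iterating gives $H(xt)\le(2x)^\beta H(t)/H(t_0)$ for $x\ge1$. Take $t=1/h_n$. ∎

### Step 1. From quantiles to a sum

Fix $u\in\mathbb R^k$ and put
$$t_{nj}=q_j+\frac{u_j}{r_n},\qquad \psi_n(y)=(\tau_j-\mathbf 1\{y\le t_{nj}\})_{j\le k},\qquad S_n=\frac1{h_n}\sum_{\ell=1}^n\frac{D_\ell}{e_\ell\vee b_n}\,\psi_n(Y_\ell).$$
For $\tau=\tau_j$, the convex function (1) has right derivative $-h_nS_{nj}$ at $t_{nj}$. So, whenever some $D_\ell$ equals 1,
$$r_n\big(\hat q_n(\tau_j)-q_j\big)\le u_j\iff S_{nj}\le0.$$
It therefore suffices to prove, for each $u$, that
$$S_n\Rightarrow(Z_j-g_ju_j)_{j\le k}.\tag{5}$$
Indeed, (5) gives $P(S_{nj}\le0\ \forall j)\to P(Z_j/g_j\le u_j\ \forall j)$ at every continuity point $u$ of the right-hand side. That is the theorem.

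### Step 2. The identity

Fix $a\in\mathbb R^k$, and let $f_n=a\cdot\psi_n$ and $f=a\cdot\psi$. These functions are bounded by $A=\sum_j|a_j|$. For $x>0$, $\vartheta\ge0$ and $v\in\mathbb R$, define the jointly continuous kernel
$$K_\vartheta(x,v)=x\Big(\exp\frac{iv}{x\vee\vartheta}-1\Big)-iv.$$
The inequalities $|\exp(iw)-1|\le|w|$ and $|\exp(iw)-1-iw|\le w^2/2$ give
$$|K_\vartheta(x,v)|\le2|v|\ \text{ for all }x,\qquad |K_\vartheta(x,v)|\le\frac{v^2}{2x}\ \text{ for }x\ge\vartheta.\tag{6}$$

By independence and $P(D=1\mid e,Y)=e$, we have $E\exp(ia\cdot S_n)=(1+\lambda_n/n)^n$, where
$$\lambda_n=nE\Big[e\Big(\exp\frac{if_n(Y)}{h_n(e\vee b_n)}-1\Big)\Big]=ir_nEf_n(Y)+r_nE\,K_{\theta_n}\big(h_ne,f_n(Y)\big).\tag{7}$$
The first term produces the shift in (5), because
$$r_nEf_n(Y)=\sum_ja_j\,r_n\big(F(q_j)-F(t_{nj})\big)\to-\sum_ja_jg_ju_j.$$
Call the second term $I_n$. By Lévy's continuity theorem, it remains only to show that $I_n\to\Psi(a)$.

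### Step 3. Dominated convergence

**Case (a).** Fix $\beta\in(\gamma-1,1)$. Let $Q(p)=\inf\{z:H(z)\ge p\}$, and put $x_n(s)=h_nQ(s/r_n)$ for $0<s<r_n$. Since $e$ has the law of $Q(U)$ with $U$ uniform on $(0,1)$,
$$I_n=\int_0^{r_n}J_n(s)\,ds,\qquad J_n(s)=\int K_{\theta_n}\big(x_n(s),f_n(y)\big)\,G_{x_n(s)/h_n}(dy).$$
We have $x_n(s)\le x$ if and only if $s\le r_nH(x/h_n)$. The two parts of (4) therefore give
$$x_n(s)\to s^{1/(\gamma-1)},\qquad s\le C\,(1\vee x_n(s))^\beta.\tag{8}$$

*Domination.* The sequence $\theta_n$ is bounded, so (6) implies
$$|K_{\theta_n}(x,v)|\le\frac{C|v|}{1\vee x}\qquad(|v|\le A).\tag{9}$$
By (8), $|J_n(s)|\le C\min(1,s^{-1/\beta})$. This is integrable on $(0,\infty)$ because $\beta<1$.

*Pointwise limit.* For large $n$, the points $t_{n1}<\dots<t_{nk}$ cut the line into $k+1$ intervals. On these, $f_n$ takes the same constant values as $f$ takes on the intervals cut by $q_1<\dots<q_k$. So $J_n(s)$ is a sum of $k+1$ terms. The masses of the intervals converge to the corresponding $G_0$-masses, because $x_n(s)/h_n\to0$, $t_{nj}\to q_j$, and $G_0$ has no atom at $q_j$. By continuity of $K$,
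$$J_n(s)\to\int K_\theta\big(s^{1/(\gamma-1)},f(y)\big)\,G_0(dy).$$

Dominated convergence and the substitution $s=x^{\gamma-1}$ now give
$$I_n\to\int_0^\infty\!\!\int K_\theta(x,f(y))\,G_0(dy)\,(\gamma-1)x^{\gamma-2}\,dx.$$
This limit is (3). To see it, put $w=v/(x\vee\theta)$ and write
$$K_\theta(x,v)=x\big(\exp(iw)-1-iw\big)-iv\Big(1-\frac{x}{x\vee\theta}\Big).\tag{10}$$
The first term gives the integral against $\nu$. The second gives $ia\cdot m$, since
$$\int_0^\infty\Big(1-\frac x{x\vee\theta}\Big)(\gamma-1)x^{\gamma-2}\,dx=\frac{\theta^{\gamma-1}}\gamma.\tag{11}$$

**Case (b).** Here $r_n=h_n=\sqrt n$. By (6), the event $\{e\le b_n\}$ contributes at most $2A\sqrt n\,H(b_n)\to0$ to $I_n$ in absolute value. The rest of $I_n$ is the expectation of
$$\mathbf 1\{e>b_n\}\;ne\Big(\exp\frac{if_n(Y)}{\sqrt n\,e}-1-\frac{if_n(Y)}{\sqrt n\,e}\Big).$$
This variable is dominated by the integrable variable $A^2/(2e)$. It converges almost surely to $-f(Y)^2/(2e)$, because $b_n\to0$ and $P(Y=q_j)=0$. Hence $I_n\to\Psi(a)$, and Theorem 1 is proved. ∎

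## 4. Theorem 1 contains Theorem 3.1 of [1]

The levels $\tau_j$ are arbitrary, so Theorem 1 gives convergence of the quantile process in finite-dimensional distributions. We compare the limit laws and the hypotheses.

**The limit law.** Put $T_x(y)=\psi(y)/x$. Splitting the range of $x$ at $\theta$ gives
$$\nu=\frac{\gamma-1}{\gamma}\,\theta^\gamma\,G_0\circ T_\theta^{-1}+(\gamma-1)\int_\theta^\infty x^{\gamma-1}\,G_0\circ T_x^{-1}\,dx,$$
with the first term absent if $\theta=0$. This is the Lévy measure in [1, Proposition 8.2]. The mean $m$ and the Gaussian covariance $E[\psi(Y)\psi(Y)^{\mathsf T}/e]$ also agree with those given there.

**The density.** In [1], $Y$ has a density $g_Y$ near $q_j$ with $g_Y(q_j)>0$. A density is defined only almost everywhere, so we read this, as usual, as $F'(q_j)=g_Y(q_j)$. The proof in [1] uses the same first-order expansion of $F$ to obtain its quadratic term.

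**The case $1<\gamma<2$.** In [1] it is assumed that $G_z\Rightarrow G_0$, and that $G_z([q_j-\varepsilon,q_j+\varepsilon])\to0$ as $\varepsilon\to0$, uniformly in $z$ near 0. Weak convergence gives
$$G_0(\{q_j\})\le\liminf_{z\downarrow0}G_z\big((q_j-\varepsilon,q_j+\varepsilon)\big)$$
for every $\varepsilon>0$. So $G_0(\{q_j\})=0$, and (a) holds.

When $\theta=0$ and $b_n>0$, [1] further requires these probabilities to be $O(\varepsilon)$. Theorem 1 shows that this requirement can be dropped.

**The Gaussian case.** Here [1] assumes either $\gamma>2$, or $\gamma=2$ and $E[1/e]<\infty$. If $\gamma>2$, then $\sum_{l\ge0}2^lH(2^{-l})$ converges by the ratio test, so again $E[1/e]<\infty$. In both cases,
$$H(t)/t\le E\big[\mathbf 1\{e\le t\}/e\big]\to0\qquad(t\downarrow0).$$
The threshold condition of [1] gives $b_n\le M/h_n$ for some $M>0$. It can be read with $h_n=\sqrt n$ or with $h_n$ as in (2), and both readings imply (b). Under the first, $\sqrt n\,H(b_n)\le\sqrt n\,H(M/\sqrt n)\to0$. Under the second, Lemma 2 gives
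$$nH(b_n)^2\le r_nH(M/h_n)\cdot h_nH(M/h_n)\to M^{\gamma-1}\cdot0=0.$$
Case (b) itself needs neither regular variation nor any assumption on the laws $G_z$.

## 5. The other limit theorems of [1]

This section is not needed for Theorem 1.

### Intermediate quantiles

Assume regular variation with $1<\gamma<2$. Let $\tau_n\to0$, $n\tau_n\to\infty$ and $F(q_n)=\tau_n$. Define $c_n$ as $h_n$ is defined in (2), with $n\tau_n$ in place of $n$. Assume:

- $\theta_n:=c_nb_n\to\theta\in[0,\infty)$.
- There are $g_n>0$ such that, for every $u\in\mathbb R$, the points $t_n=q_n+uc_n/(ng_n)$ satisfy $(n/c_n)(F(t_n)-\tau_n)\to u$.
- $G_z((-\infty,y])/F(y)\to\kappa\in(0,\infty)$ as $z\downarrow0$ and $y\downarrow\inf\{y':F(y')>0\}$ jointly.

These follow from the hypotheses of [1, Theorem 4.4], with $g_n=g_Y(q_n)$. The restriction $\gamma<2$ is implicit in the Lévy measure given there.

**Proposition 3.** *We have $(ng_n/c_n)(\hat q_n(\tau_n)-q_n)\Rightarrow Z$, where $Z$ has exponent (3) with $m=(\kappa-1)\theta^{\gamma-1}/\gamma$, and $\nu$ is the image of $\kappa(\gamma-1)x^{\gamma-1}dx$ under $x\mapsto-1/(x\vee\theta)$.*

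In [1, Proposition 8.4] the mean is printed with $\theta^\gamma$. The calculation there, like the one below, gives $\theta^{\gamma-1}$.

*Proof.* Now put $r_n=n\tau_n/c_n$. Lemma 2 and (8) hold, with the same proofs, with $c_n$ in place of $h_n$. In particular $r_n\to\infty$, so $F(t_n)\sim\tau_n$. Put $f_n(y)=a(\tau_n-\mathbf 1\{y\le t_n\})$. Steps 1 and 2 reduce the claim to
$$(n/c_n)\,E\,K_{\theta_n}(c_ne,f_n(Y))\to\Psi(a).$$

Choose $z_0>0$ so that $G_z((-\infty,t_n])\le C\tau_n$ for $z\le z_0$ and large $n$. Since $Ef_n(Y)^2=O(\tau_n)$, the event $\{e>z_0\}$ contributes $O(r_n/c_n)$ by (6). This tends to zero, because (4) with $x=c_n$ gives $r_n\le Cc_n^\beta$, and $\beta<1$.

The rest is the integral over $0<s<r_nH(z_0)$ of
$$\frac{p_n}{\tau_n}K_{\theta_n}\big(x_n,a(\tau_n-1)\big)+\frac{1-p_n}{\tau_n}K_{\theta_n}(x_n,a\tau_n),$$
where $x_n=c_nQ(s/r_n)$ and $p_n=G_{x_n/c_n}((-\infty,t_n])$. By (8) and (9), this integrand is dominated by $C\min(1,s^{-1/\beta})$. It converges to
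$$\kappa K_\theta(x,-a)-ia\Big(1-\frac x{x\vee\theta}\Big),\qquad x=s^{1/(\gamma-1)}.$$
Dominated convergence, (10) and (11) finish the proof. ∎

### Two treatment arms

**Proposition 4.** *Suppose that each of $(e,D,Y(1))$ and $(1-e,1-D,Y(0))$ satisfies the hypotheses of Theorem 1 or of Proposition 3, with its own thresholds and norming. Then the two normalized estimators converge jointly, and their limits are independent.*

*Proof.* Apply Step 1 to both arms, obtaining sums $S_n$ and $S_n'$. Let $\xi$ and $\xi'$ be the contributions of one observation to $a\cdot S_n$ and $a'\cdot S_n'$. As in [1], we use $D(1-D)=0$. It gives $\xi\xi'=0$, so
$$\exp(i\xi+i\xi')-1=(\exp(i\xi)-1)+(\exp(i\xi')-1).$$
The joint characteristic function is therefore $(1+(\lambda_n+\lambda_n')/n)^n$, with $\lambda_n$ and $\lambda_n'$ as in (7). It converges to the product of the two marginal limits. ∎

This gives [1, Theorem 5.1], on which the quantile treatment effect limits of [1] rest. It also allows either arm to be in the Gaussian regime.
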